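\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\Irr{\mathrm{Irr}}
\def\PSL{\mathrm{PSL}}
\def\PSU{\mathrm{PSU}}
\def\sgn{\mathrm{sgn}}
\def\Q{\mathbb{Q}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{A short proof of the total degree formula\\ for finite $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $T(G)$ be the sum of the irreducible character degrees of a finite group
$G$. For groups of prime power order, Breuer, H\'ethelyi, K\"ulshammer and
Sz\H{o}ke proved a formula for $T(G)$ which resembles P.~Hall's class number
formula and settles a conjecture of Heffernan and MacHale. We derive this
formula, together with its extremal case, from one telescoping sum, without
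induction or Clifford theory. In two independent sections we also shorten
their proofs of two results on rich subgroups.
\end{abstract}

\section{Introduction}

The total degree of a finite group $G$ is
$T(G) := \sum_{\chi \in \Irr(G)} \chi(1)$. Suppose that $|G| = p^{2m+e}$, where
$p$ is a prime and $e \in \{0,1\}$. By a theorem of P.~Hall
\cite[Satz~V.15.2]{Hu}, the class number of $G$ has the form
\[
   k(G) = p^e + (p^2-1)m + s(p^2-1)(p-1)
\]
with an integer $s \geq 0$. Heffernan and MacHale \cite{HM} conjectured that
$T(G) \geq p^{m+1} + p^{m+e} - p$. In \cite[Propositions~4.13 and~4.16]{BHKS},
Breuer, H\'ethelyi, K\"ulshammer and Sz\H{o}ke proved that in fact
\[
   T(G) = p^{m+1} + p^{m+e} - p + t\,p(p-1)^2
\]
with an integer $t \geq 0$, and they found the character degrees of $G$ when
$t = 0$. Their proof estimates $T(G) - T(G/N)$ for a central subgroup $N$ by
Clifford theory. One induction then gives the inequality, a second one gives
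the extremal case, and a separate calculation modulo $p(p-1)^2$ gives the
formula.

Our main purpose is to give a simpler proof of this result
(Theorem~\ref{main}). In Section~\ref{sect:degree} we write $T(G)$ as an
explicit linear function of $m$ positive integers, from which all three
assertions can be read off. For the conjectured inequality we need to know only
that the degrees are powers of $p$, that one of them is $1$, and that their
squares add up to $|G|$. The use of the degree equation and algebraic
conjugation to prove Hall's formula is not new. To the best of our knowledge it
is due to Mann \cite{Ma}; see also \cite[\S2]{Be}.

The paper \cite{BHKS} also deals with rich subgroups. Following \cite{BHHK}, a
proper subgroup $H$ of $G$ is called rich if $(1_H)^G$ contains every
irreducible character of $G$. In Section~\ref{sect:index} we reprove the
description of the groups with a nontrivial rich subgroup whose index is a
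product of two distinct odd primes \cite[Proposition~2.2]{BHKS}. We still need
the classification of the finite simple groups, but we treat the groups of Lie
type uniformly, and we avoid cuspidal characters and the It\^o--Michler
theorem. In Section~\ref{sect:young} we reprove the description of the rich
Young subgroups of alternating groups \cite[Theorem~3.12]{BHKS}, replacing
several pages of case distinctions by a count of nodes. The three sections are
independent of each other, and none of them relies on a result of \cite{BHKS}.

All groups are finite and all characters are complex. We write $\chi_H$ for
restriction, $\psi^G$ for induction, and $[\chi,\psi]$ for the inner product.
The field generated by the values of $\chi$ is $\Q(\chi)$.

\section{The total degree of a $p$-group}\label{sect:degree}

We first recall a well-known fact, with its proof.

\begin{lem}\label{galois}
Let $G$ be a $p$-group and $d > 1$. Then $p-1$ divides the number of
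irreducible characters of $G$ of degree $d$.
\end{lem}

\begin{proof}
Let $\chi$ be such a character. On a central element of order $p$ of
$G/\ker\chi$ it takes the value $d\zeta$, where $\zeta$ is a primitive $p$-th
root of unity. Hence the number $[\Q(\chi):\Q]$ of algebraic conjugates of
$\chi$ is a multiple of $[\Q(\zeta):\Q] = p-1$.
\end{proof}

\begin{thm}\label{main}
Let $G$ be a group of order $p^{2m+e}$, where $p$ is a prime, $m \geq 0$ and
$e \in \{0,1\}$. Then
\[
   T(G) = p^{m+1} + p^{m+e} - p + t\,p(p-1)^2
\]
for some integer $t \geq 0$. If $t = 0$ and $m \geq 1$, then $G$ has exactly
$p^2$ linear characters, $p^2-1$ irreducible characters of degree $p^i$ for
each $0 < i < m$, and $p^e - 1$ of degree $p^m$. In this case
$k(G) = p^e + (p^2-1)m$.
\end{thm}

\begin{proof}
Let $a_j$ be the number of irreducible characters of degree $p^j$. The degrees
divide $|G|$ and their squares add up to $|G|$. So $a_j = 0$ for $j > m$, and
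for $0 \leq i \leq m$ we can define $u_i$ in two ways:
\begin{equation}\label{def}
   u_i := p^{-2i} \sum_{j<i} a_j p^{2j}
        = p^{2(m-i)+e} - \sum_{j \geq i} a_j p^{2(j-i)}.
\end{equation}
We have $u_0 = 0$. For $i \geq 1$, the first expression is positive because
$a_0 \geq 1$, and the second is an integer. Moreover, (\ref{def}) gives
\begin{equation}\label{mult}
   a_i = p^2 u_{i+1} - u_i \quad (0 \leq i < m), \qquad a_m = p^e - u_m.
\end{equation}
Multiplying $a_i$ by $p^i$ and summing, we get
\begin{equation}\label{key}
   T(G) = p^{m+e} + (p-1) \sum_{i=1}^m p^i u_i.
\end{equation}
Since $u_1, \ldots, u_m \geq 1$ and $(p-1)\sum_{i=1}^m p^i = p^{m+1} - p$, this
already proves the conjecture of Heffernan and MacHale.

By Lemma~\ref{galois}, the second expression in (\ref{def}) is congruent to $1$
modulo $p-1$ for $i \geq 1$. Thus $u_i = 1 + (p-1)c_i$ with integers
$c_i \geq 0$, and (\ref{key}) is the required formula with
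\[
   t = \sum_{i=1}^m c_i p^{i-1}.
\]
If $t = 0$ then $u_1 = \cdots = u_m = 1$, and (\ref{mult}) gives the stated
multiplicities. Their sum is $p^e + (p^2-1)m$.
\end{proof}

\begin{rem}
Summing (\ref{mult}) without weights gives
$k(G) = p^e + (p^2-1)\sum_{i=1}^m u_i$. This is Hall's formula, with
$s = c_1 + \cdots + c_m$. Consequently
\[
   s \equiv t \pmod{p-1} \qquad \text{and} \qquad s \leq t \leq p^{m-1}s.
\]
The congruence improves the relation $2s \equiv 2t \pmod{p-1}$ of
\cite[Remark~4.18]{BHKS}. The inequalities show that $G$ attains the lower
bound for $T(G)$ if and only if it attains Hall's lower bound for $k(G)$.
\end{rem}

\section{Rich subgroups of index $pr$}\label{sect:index}

We begin with a bound for simple groups. The idea of estimating the total
degree by the Gelfand--Graev character is taken from Vinroot \cite{Vi}. The
alternating groups, the sporadic groups and $\PSL_2(p)$ are handled as in
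\cite{BHKS}.

\begin{lem}\label{simple}
Let $p$ and $r$ be distinct odd primes dividing the order of a nonabelian
simple group $S$. Then $T(S) > pr$.
\end{lem}

\begin{proof}
Since $T(S)^2 \geq |S|$, the claim holds if $|S| > p^2r^2$. This covers $A_n$
for $n \geq 7$, where $n!/2 > n^4$. By the list of orders in \cite{Atlas}, it
also covers the sporadic groups and the Tits group.

By the classification, we may now assume that $S = O^{\ell'}(K)$, where $K$ is
the group of fixed points of a Steinberg endomorphism of a simple adjoint
algebraic group in characteristic $\ell$. (We regard $A_5$, $A_6$, $G_2(2)'$
and ${}^2G_2(3)'$ as $\PSL_2(4)$, $\PSL_2(9)$, $\PSU_3(3)$ and $\PSL_2(8)$.)
A Sylow $\ell$-subgroup $U$ of $K$ has a nontrivial linear character $\lambda$
such that $\lambda^K$, the Gelfand--Graev character, is multiplicity-free; see
\cite[Theorem~8.1.3]{Ca} or \cite[Theorem~49]{St}. Then $\lambda^S$ is also
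multiplicity-free, and it does not contain $1_S$. Hence
\[
   T(S) > [S:U].
\]
This suffices unless $\ell \in \{p,r\}$, say $\ell = p$. In that case $S$, like
every simple group of Lie type in odd characteristic $p$, has a section
isomorphic to $\PSL_2(p)$. So $(p^2-1)/2$ divides $[S:U]$. If $r$ does not
divide $p^2-1$, we obtain $[S:U] \geq r(p^2-1)/2 > pr$.

If $r$ divides $p^2-1$, then $p \geq 5$ and $r \leq (p+1)/2$, with equality
only if $p \equiv 1 \pmod 4$. By the character table, $T(\PSL_2(p))$ is
$p(p+1)/2 + 1$ for $p \equiv 1 \pmod 4$ and $p(p+1)/2$ otherwise. In both cases
it exceeds $pr$. Finally, $T(S) \geq T(\PSL_2(p))$, because every irreducible
character of a subgroup of $S$ occurs in the restriction of
$\sum_{\chi \in \Irr(S)} \chi$.
\end{proof}

We need three properties of a rich subgroup $H$ of a group $G$ (cf.\
\cite{BHHK}).
\begin{itemize}
\item[(a)] $H$ is core-free, since its core lies in the kernel of every
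  irreducible character.
\item[(b)] If $L \leq G$ and $HL = G$, then $L = G$. Indeed,
  $[(1_H)^G,(1_L)^G] = 1$, so $(1_L)^G$ has no nontrivial constituent.
\item[(c)] If $M$ is a proper normal subgroup of $G$, then $HM/M$ is rich in
  $G/M$. Indeed, it is proper by (b), and every irreducible representation of
  $G/M$ has a nonzero $H$-fixed vector.
\end{itemize}

\begin{thm}
Let $H \neq 1$ be a rich subgroup of $G$ whose index is a product of two
distinct odd primes. Then there are primes $p$, $n$ and $r = (p^n-1)/(p-1)$
such that $G$ is a Frobenius group of order $p^n r$. Its kernel is elementary
abelian of order $p^n$, and a complement acts irreducibly on the kernel.
\end{thm}

\begin{proof}
Since $T(G) \leq [G:H]$, Lemma~\ref{simple} shows that $G$ is not simple. Let
$M$ be a minimal normal subgroup. By (a) and (b) we have $H < HM < G$, so
$p := [HM:H]$ and $r := [G:HM]$ are distinct odd primes. By (c), we can apply
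(b) to $HM/M$ and a Sylow $r$-subgroup of $G/M$. Thus $G/M$ is an $r$-group.
Its subgroup $HM/M$ of index $r$ is therefore normal, hence trivial by (a). So
$H < M$, $[M:H] = p$ and $[G:M] = r$.

Put $\pi := (1_H)^M$. Since $\pi^G$ contains all of $\Irr(G)$, Clifford's
theorem shows that every irreducible character of $M$ is $G$-conjugate to a
constituent of $\pi$.

Assume that $M$ is nonabelian, hence perfect. Then $M$ induces a nonsolvable
transitive group of prime degree on the cosets of $H$. By Burnside's theorem
\cite[\S V.21]{Hu} such a group is $2$-transitive, so $\pi - 1_M$ is
irreducible. Thus all nontrivial irreducible characters of $M$ have degree
$p-1$. Then $p-1$ divides both $|M|$ and $|M|-1$, which is impossible.

So $M$ is elementary abelian of order $p^n$, and $n \geq 2$ as $H \neq 1$. As in
\cite{BHKS}, we count the maximal subgroups of $M$. Each is the kernel of a
nontrivial linear character of $M$, and the nontrivial constituents of $\pi$
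have kernel $H$. Hence all $(p^n-1)/(p-1)$ maximal subgroups are
$G$-conjugate. Their number divides $r$ and exceeds $1$, so it equals $r$, and
this forces $n$ to be prime. A subgroup $R$ of order $r$ acts irreducibly on
$M$, by the minimality of $M$. Since $n \geq 2$, it follows that $C_M(R) = 1$.
Thus $G = MR$ is a Frobenius group.
\end{proof}

\section{Rich Young subgroups}\label{sect:young}

Let $n \geq 3$. For a partition $\lambda$ of $n$, let $S_\lambda$ be the Young
subgroup and $A_\lambda := S_\lambda \cap A_n$. We denote the conjugate
partition by $\lambda'$, put $s_i(\lambda) := \lambda_1 + \cdots + \lambda_i$,
and write $\mu \unrhd \lambda$ if $s_i(\mu) \geq s_i(\lambda)$ for all $i$.

Put $k := \lfloor \sqrt n \rfloor$ and $l := \lfloor n/2 \rfloor + 1$. Write
$n = k^2 + 2x - \varepsilon$ with $\varepsilon \in \{0,1\}$, so that
$\varepsilon \leq x \leq k$. As in \cite{BHKS}, let $\Lambda_n$ be the infimum,
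in the dominance lattice, of the partitions
\[
   \sigma := ((k+1)^x, k^{k-x}, x-\varepsilon)
   \qquad \text{and} \qquad \kappa := (l, 1^{n-l}).
\]
We will not need the shape of $\Lambda_n$. The equivalence of (ii) and (iii)
below, and the step from (iii) to (iv), follow \cite{BHKS}. The main
simplification is in the step from (iv) to (iii).

\begin{thm}
For a partition $\lambda$ of $n \geq 3$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $A_\lambda$ is rich in $A_n$;
\item[\rm(ii)] $A_\lambda$ is rich in $S_n$;
\item[\rm(iii)] $\mu \unrhd \lambda$ or $\mu' \unrhd \lambda$, for every
  partition $\mu$ of $n$;
\item[\rm(iv)] $\Lambda_n \unrhd \lambda$.
\end{itemize}
\end{thm}

\begin{proof}
All four statements hold for $\lambda = (1^n)$, so we may assume that
$S_\lambda A_n = S_n$. By Young's rule \cite[Corollary~2.2.22]{JK}, the
constituents of $\pi := (1_{S_\lambda})^{S_n}$ are the characters $\chi^\mu$
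with $\mu \unrhd \lambda$. We have
\[
   (1_{A_\lambda})^{A_n} = \pi_{A_n}, \qquad
   (1_{A_\lambda})^{S_n} = \pi + \sgn \cdot \pi, \qquad
   \sgn \cdot \chi^\mu = \chi^{\mu'}.
\]
As $\phi$ runs through $\Irr(A_n)$, the set of constituents of $\phi^{S_n}$
runs through the sets $\{\chi^\mu, \chi^{\mu'}\}$. So each of (i) and (ii) says
that $\pi$ contains a member of every such set, which is (iii).

Since $\sigma \unrhd \sigma'$ and $\kappa \unrhd \kappa'$, (iii) implies that
both $\sigma$ and $\kappa$ dominate $\lambda$. This is (iv).

Now suppose that (iv) holds and (iii) fails. Then there are $\mu$, $i$ and $j$
with $s_i(\mu) < s_i(\lambda)$ and $s_j(\mu') < s_j(\lambda)$. For all
$h \geq 1$ we have
\[
   s_h(\lambda) \leq s_h(\sigma) \leq hk + \min(h,x), \qquad
   s_h(\lambda) \leq s_h(\kappa) \leq n/2 + h.
\]
Let $D := s_i(\mu) + s_j(\mu')$. This counts the nodes of $\mu$ in the first
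$i$ rows plus the nodes in the first $j$ columns, and
\begin{equation}\label{D}
   D \leq (i+j)k + 2x - 2, \qquad D \leq n + i + j - 2.
\end{equation}

Suppose first that $(i,j)$ is not a node of $\mu$. Then $D$ counts every node
at least once. Since $s_i(\mu) < n$ and $s_j(\mu') < n$, the diagram has more
than $i$ rows and more than $j$ columns. So $D$ counts the $i+j-1$ nodes
$(1,1), \ldots, (i,1)$ and $(1,2), \ldots, (1,j)$ twice. Thus
$D \geq n+i+j-1$, contrary to (\ref{D}).

Hence $(i,j)$ is a node of $\mu$, and $D$ counts exactly $ij$ nodes twice. From
$i\mu_i \leq s_i(\mu) < i(k+1)$ we get $j \leq \mu_i \leq k$, and similarly
$i \leq \mu'_j \leq k$. So every node $(a,b)$ not counted by $D$ satisfies
$i < a \leq k$ and $j < b \leq k$. By (\ref{D}),
\[
   n \leq D - ij + (k-i)(k-j) \leq k^2 + 2x - 2 < n,
\]
a contradiction.
\end{proof}

\end{document}
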